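\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Short proofs for the homotopic distance]{Short proofs of the main results on the homotopic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mac\'{\i}as-Virg\'os and Mosquera-Lois showed that the classical inequalities for Lusternik-Schnirelmann category and topological complexity are instances of inequalities for the homotopic distance between two maps. We give short self-contained proofs of their results. The triangle and product inequalities come from one explicit covering. The fibration inequality holds for arbitrary maps on the total space. Their computation on $\Sp(2)$ reduces to two line segments, and extends to $\Sp(n)$.
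\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proof of the main result of Mac\'{\i}as-Virg\'os and Mosquera-Lois \cite{MM}. They showed that the Lusternik-Schnirelmann category $\cat(X)$ \cite{CLOT} and the topological complexity $\TC(X)$ \cite{FARBER} are values of a single invariant, the {\em homotopic distance} $\D(f,g)$, and that the known estimates for products, $H$-spaces, cohomology and fibrations hold for that invariant. Their paper spreads this result over several statements and labels none of them as the main theorem. We therefore prove all the results announced for its Sections 2 to 7, under the same or weaker hypotheses, and without using any of its lemmas.

The paper is arranged in the following way.

Section \ref{BASIC} recalls the definitions and identifies $\cat(X)$ and $\TC(X)$ as distances.

In Section \ref{PROPERTIES} we prove, for normal domains, that
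\begin{align*}
\D(f,h)&\leq \D(f,g)+\D(g,h),\\
\D(f\times f',g\times g')&\leq \D(f,g)+\D(f',g')
\end{align*}
(Theorems \ref{TRIANGLE} and \ref{PRODUCT}). In \cite{MM} both are deduced from a lemma quoted from Oprea and Strom \cite{OS}, which rests on Ostrand's theorem on lengthening open coverings (see \cite[Theorem 6.2]{FO}). We write the required covering down, with two inequalities for each open set.

Section \ref{BOUNDS} contains the bounds coming from $H$-space structures and from cup products.

Section \ref{FIBRATIONS} deals with a fibration $\pi\colon E\to B$ with fibre $F$. For {\em any} two maps $f,g\colon E\to Y$ we obtain, in one paragraph,
$$\D(f,g)+1\leq \big(\D(f_{\vert F},g_{\vert F})+1\big)\big(\cat(\pi)+1\big)$$
(Theorem \ref{FIBRATION}). This sharpens \cite[Theorem 6.1]{MM}. That theorem and its later variants \cite{ADDD,DG1,DG2} are stated for fibre-preserving maps into a second fibration. We need neither this structure nor the fibre homotopy triviality lemma that precedes the proof in \cite{MM}.

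In Section \ref{EXAMPLE} we show that the squaring map of $\Sp(n)$ is at distance $n$ from a constant map (Theorem \ref{SPN}). The case $n=2$ is the principal example of \cite{MM}, where it is treated with a Morse-Bott flow, Cayley transforms and a tubular neighbourhood. Here the homotopy consists of two line segments. This also repairs a step of the original argument (Remark \ref{GAP}).

The gain is not the same in every part. For the triangle and product inequalities and for the example, the constructions differ from those of \cite{MM}, and the proofs are the simplest we know. For fibrations the proof is shorter and gives more, but its central step, lifting a contraction, is the one in \cite{VARADARAJAN,HARDIE,MM}. For Section \ref{BASIC}, Subsection \ref{COMPOSITIONS} and Section \ref{BOUNDS} we claim no improvement beyond brevity. Those arguments were already close to the definitions, and they are included to make the account complete. Other treatments of them, through homotopy pull-backs, are given in \cite{DE,GC,JO}.

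\section{Basic notions}\label{BASIC}

\subsection{Homotopic distance}
All maps are continuous, and a point also denotes the constant map with that value. Given $f,g\colon X\to Y$, an open set $U\subset X$ is a {\em homotopy domain} for $f,g$ if $f_{\vert U}\simeq g_{\vert U}$. We then say that $f\simeq g$ on $U$.

\begin{definition}[\cite{MM}]
The {\em homotopic distance} $\D(f,g)$ is the infimum of the integers $n\geq 0$ such that $n+1$ homotopy domains for $f,g$ cover $X$.
\end{definition}

This number is symmetric in $f,g$, depends only on their homotopy classes, and vanishes exactly when $f\simeq g$. It may be infinite; in proving an upper bound we always assume that the bound is finite.

An open subset of a homotopy domain is a homotopy domain. So is a union of pairwise disjoint homotopy domains, since homotopies on disjoint open sets can be glued.

\subsection{Lusternik-Schnirelmann category}
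Let $Y$ be path-connected. The category $\cat(f)$ of $f\colon X\to Y$ is the least $n$ such that $X$ is covered by $n+1$ open sets on which $f$ is null-homotopic. All constant maps into $Y$ are homotopic, so $\cat(f)=\D(f,y_0)$ for every $y_0\in Y$. One puts $\cat(Y)=\cat(\id_Y)$.

\begin{proposition}
Let $X$ be path-connected, let $x_0\in X$, and consider the maps $i_1=(\id_X,x_0)$ and $i_2=(x_0,\id_X)$ from $X$ to $X\times X$. Then
$$\cat(X)=\D(\id_X,x_0)=\D(i_1,i_2).$$
\end{proposition}

\begin{proof}
Two maps into a product are homotopic if and only if their components are. So $i_1\simeq i_2$ on $U$ if and only if $\id_X\simeq x_0$ on $U$.
\end{proof}

\subsection{Topological complexity}
The \v{S}varc genus $\secat(q)$ of a fibration $q$ is the least $n$ such that its base is covered by $n+1$ open sets over which $q$ has a section. The topological complexity $\TC(Y)$ is the genus of the end-point fibration $Y^{[0,1]}\to Y\times Y$.

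\begin{proposition}
Let $q$ be the pull-back of the end-point fibration by $(f,g)\colon X\to Y\times Y$. Then $\D(f,g)=\secat(q)$. In particular, $\TC(Y)=\D(p_1,p_2)$ for the projections $p_1,p_2\colon Y\times Y\to Y$.
\end{proposition}

\begin{proof}
A section of $q$ over $U$ is a map $U\to Y^{[0,1]}$ that sends each $x$ to a path from $f(x)$ to $g(x)$. By the exponential law, this is the same as a homotopy from $f_{\vert U}$ to $g_{\vert U}$. Finally, $(p_1,p_2)=\id_{Y\times Y}$.
\end{proof}

\section{Properties}\label{PROPERTIES}

\subsection{Compositions}\label{COMPOSITIONS}

\begin{proposition}\label{COMP}
For maps $r\colon X'\to X$, $f,g\colon X\to Y$ and $h\colon Y\to Y'$ we have $\D(hfr,hgr)\leq \D(f,g)$, with equality if $h$ and $r$ are homotopy equivalences.
\end{proposition}

\begin{proof}
If $f\simeq g$ on $U$, then $hfr\simeq hgr$ on $r^{-1}(U)$. This gives the inequality. Applying it to homotopy inverses of $h$ and $r$ gives the opposite one.
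\end{proof}

\begin{example}\label{CATTC}
Composing the projections with $i_1$ gives $\cat(X)\leq\TC(X)$, and composing them with $(f,g)$ gives $\D(f,g)\leq \TC(Y)$. Composing $\id_Y$ and $y_0$ with $f$ gives $\cat(f)\leq\cat(Y)$.
\end{example}

\subsection{Normal spaces}
We use normality only through the existence of partitions of unity: if $U_0,\dots,U_m$ is an open covering of a normal space $X$, there are maps $\varphi_i\colon X\to[0,1]$ with sum $1$ such that $\varphi_i$ vanishes outside $U_i$ \cite[Theorem 36.1]{MUNKRES}.

\begin{lemma}\label{COVER}
Let $U_0,\dots,U_m$ and $V_0,\dots,V_n$ be open coverings of a normal space $X$. Then $X$ is covered by open sets $W_{ij}\subset U_i\cap V_j$ such that those with the same value of $i+j$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Take partitions of unity $(\varphi_i)$ and $(\psi_j)$ for the two coverings. Let $W_{ij}$ be the open set where
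$$\varphi_i>\psi_0+\dots+\psi_{j-1}\qquad\text{and}\qquad \psi_j>\varphi_0+\dots+\varphi_{i-1},$$
an empty sum being zero. On it $\varphi_i$ and $\psi_j$ are positive, so $W_{ij}\subset U_i\cap V_j$. A point $x$ lies in $W_{ij}$ when $i$ and $j$ are the first indices with $\varphi_i(x)>0$ and $\psi_j(x)>0$. Finally, if $i+j=k+l$ and $i<k$, then $l<j$, and at a point of $W_{ij}\cap W_{kl}$ we would have $\varphi_i>\psi_l>\varphi_i$.
\end{proof}

\begin{theorem}\label{TRIANGLE}
If $X$ is normal, then any maps $f,g,h\colon X\to Y$ satisfy
$$\D(f,h)\leq \D(f,g)+\D(g,h).$$
\end{theorem}

\begin{proof}
Apply the lemma to coverings with $f\simeq g$ on each $U_i$ and $g\simeq h$ on each $V_j$, where $m=\D(f,g)$ and $n=\D(g,h)$. Then $f\simeq h$ on each $W_{ij}$, and hence on each of the disjoint unions $\bigcup_{i+j=s}W_{ij}$, for $s=0,\dots,m+n$.
\end{proof}

\begin{remark}
Grouping pieces by the value of $i+j$ comes from the classical proof of the product inequality for $\cat$ by categorical sequences \cite[Section 1.5]{CLOT}. Separating pieces by comparing the functions of a partition of unity is also an old device. The closest argument we know is Farber's \cite[Theorem 11]{FARBER}. It uses one open set for each pair of non-empty {\em subsets} of the two index sets, defined by comparing the products $\varphi_i\psi_j$. Taking the first non-zero index makes the subsets and the products unnecessary.
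\end{remark}

\subsection{Products}

\begin{theorem}\label{PRODUCT}
Let $f,g\colon X\to Y$ and $f',g'\colon X'\to Y'$ be maps, with $X\times X'$ normal. Then
$$\D(f\times f',g\times g')\leq \D(f,g)+\D(f',g').$$
\end{theorem}

\begin{proof}
If $f\simeq g$ on $U$, then $f\times f'\simeq g\times f'$ on $U\times X'$. Thus $\D(f\times f',g\times f')\leq\D(f,g)$, and likewise $\D(g\times f',g\times g')\leq\D(f',g')$. Now apply Theorem \ref{TRIANGLE}.
\end{proof}

\begin{example}
Let $X,X'$ be path-connected. Identities and constant maps give $\cat(X\times X')\leq\cat(X)+\cat(X')$ when $X\times X'$ is normal. Projections give $\TC(X\times X')\leq\TC(X)+\TC(X')$ when $(X\times X')^2$ is normal.
\end{example}

\section{$H$-spaces and cohomology}\label{BOUNDS}

\subsection{$H$-spaces}
The equality $\TC(G)=\cat(G)$ is due to Farber \cite{FARBER2} for connected Lie groups, and to Lupton and Scherer \cite{LS} for connected CW $H$-spaces. As in \cite{MM}, an $H$-space will be a space $G$ with a point $x_0$ and maps $\mu,\delta\colon G\times G\to G$ satisfying $\mu(p_1,\delta)\simeq p_2$ and $\mu(\id_G,x_0)\simeq\id_G$.

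\begin{theorem}\label{HSPACE}
If $G$ is a path-connected $H$-space, then $\D(f,g)\leq\cat(G)$ for all maps $f,g\colon X\to G$. In particular, $\TC(G)=\cat(G)$.
\end{theorem}

\begin{proof}
Put $d=\delta(f,g)$. Since $g\simeq\mu(f,d)$ and $f\simeq\mu(f,x_0)$, we have $f\simeq g$ wherever $d\simeq x_0$. So $\D(f,g)\leq\cat(d)\leq\cat(G)$. For the last assertion, take the two projections and use Example \ref{CATTC}.
\end{proof}

\subsection{Cup length and weights}
We use singular cohomology with coefficients in a commutative ring with unit. Given $f,g\colon X\to Y$, let $\mathcal{J}(f,g)$ be the image of $f^*-g^*$. The {\em homotopy weight} $\hw(u)$ of $u\in H(X)$ is the supremum of the integers $w\geq0$ such that $\phi^*u=0$ for every map $\phi\colon A\to X$ with $\D(f\phi,g\phi)<w$. It was defined in \cite{MM}, on the model of the weights of Fadell-Husseini and of Farber-Grant \cite{FG}.

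\begin{theorem}\label{CUP}
Let $u=u_0\smile\dots\smile u_k$, with all $u_j\in\mathcal{J}(f,g)$. Then
$$\hw(u)\geq\sum_{j=0}^k\hw(u_j)\geq k+1,$$
and $\D(f,g)\geq\hw(u)$ if $u\neq0$.
\end{theorem}

\begin{proof}
If $f\phi\simeq g\phi$, then $\phi^*$ vanishes on $\mathcal{J}(f,g)$. Hence $\hw(u_j)\geq1$.

Let $\phi\colon A\to X$ satisfy $\D(f\phi,g\phi)<\sum_j\hw(u_j)$. Then we can write $A=A_0\cup\dots\cup A_k$, where $A_j$ is a union of at most $\hw(u_j)$ homotopy domains for $f\phi,g\phi$. The class $\phi^*u_j$ vanishes on $A_j$, so it comes from $H(A,A_j)$. By the relative cup product for open subsets \cite[p.~209]{HATCHER}, $\phi^*u$ comes from $H(A,A)=0$. This proves the first inequality. The last assertion follows from the definition of $\hw$, with $\phi=\id_X$.
\end{proof}

\section{Fibrations}\label{FIBRATIONS}

\subsection{Statement of results}
Let $\pi\colon E\to B$ be a Hurewicz fibration over a path-connected base. Fix $b_0\in B$, and let $\iota\colon F\to E$ be the inclusion of the fibre $F=\pi^{-1}(b_0)$.

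Varadarajan \cite{VARADARAJAN} bounded $\cat(E)$ in terms of $\cat(F)$ and $\cat(B)$, and Hardie \cite{HARDIE} replaced these numbers by $\cat(\iota)$ and $\cat(\pi)$. Farber and Grant \cite[Lemma 7]{FG} gave an analogue of Varadarajan's bound for $\TC$. We follow Hardie's form of the inequality, in which the codomain of the maps needs no structure.

\begin{theorem}\label{FIBRATION}
For any two maps $f,g\colon E\to Y$,
$$\D(f,g)+1\leq\big(\D(f\iota,g\iota)+1\big)\big(\cat(\pi)+1\big).$$
\end{theorem}

\begin{corollary}[{\cite[Theorem 6.1]{MM}}]\label{ORIGINAL}
Let $f,g\colon E\to E'$ be fibre-preserving maps into the total space of another fibration. Suppose that both send $F$ into the same fibre $F'$, and let $f_0,g_0\colon F\to F'$ be the induced maps. Then
$$\D(f,g)+1\leq\big(\D(f_0,g_0)+1\big)\big(\cat(B)+1\big).$$
\end{corollary}

\begin{proof}
The maps $f\iota,g\iota$ are $f_0,g_0$ followed by the inclusion $F'\subset E'$. By Proposition \ref{COMP}, $\D(f\iota,g\iota)\leq\D(f_0,g_0)$ and $\cat(\pi)\leq\cat(B)$.
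\end{proof}

\subsection{Proof of Theorem \ref{FIBRATION}}

\begin{proof}
Cover $E$ by $\cat(\pi)+1$ open sets $U_i$ on which $\pi\simeq b_0$. Cover $F$ by $\D(f\iota,g\iota)+1$ open sets $V_j$ on which $f\iota\simeq g\iota$. Lift the homotopy $\pi_{\vert U_i}\simeq b_0$, starting from the inclusion $U_i\subset E$. The lift ends in $F$, so this inclusion is homotopic to $\iota r_i$ for some map $r_i\colon U_i\to F$. The sets $r_i^{-1}(V_j)$ are open in $E$ and cover it, and on each of them
\[
f\simeq f\iota r_i\simeq g\iota r_i\simeq g.\qedhere
\]
\end{proof}

\begin{example}
Let $X$ and $Y$ be path-connected, and take $\pi=\id_X$. The fibre is a point, so $\D(f,g)\leq\cat(X)$ for all $f,g\colon X\to Y$. In particular, $\TC(X)\leq\cat(X\times X)$.
\end{example}

\begin{example}
Let $F$ be path-connected. Apply Corollary \ref{ORIGINAL} first to $\id_E$ and a point of $F$, and then to the fibration $\pi\times\pi$ and the projections $E\times E\to E$. We recover the inequalities of Varadarajan and of Farber-Grant:
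\begin{align*}
\cat(E)+1&\leq\big(\cat(F)+1\big)\big(\cat(B)+1\big),\\
\TC(E)+1&\leq\big(\TC(F)+1\big)\big(\cat(B\times B)+1\big).
\end{align*}
\end{example}

\begin{example}
Take the Hopf fibration $S^{2n+1}\to\mathbb{C}P^n$, $n\geq1$, with $f$ the identity and $g$ a point of the fibre. The fibre contracts in the sphere, and the sphere is covered by two contractible open sets. So Theorem \ref{FIBRATION} gives the sharp bound $\D(f,g)\leq1$, whereas Corollary \ref{ORIGINAL} gives $\D(f,g)\leq 2n+1$.
\end{example}

\section{Example}\label{EXAMPLE}

\subsection{Description of the example}
Let $\Sp(n)$ be the group of quaternionic $n\times n$ matrices $A$ with $A^*A=I$, and let $\mu_2(A)=A^2$.

\begin{theorem}\label{SPN}
For every $n\geq1$, the maps $\mu_2,I\colon\Sp(n)\to\Sp(n)$ satisfy $\D(\mu_2,I)=n$.
\end{theorem}

For $n=2$ this is the example of \cite[Section 7]{MM}. Its interest is that the distance is smaller than $\TC(\Sp(2))=\cat(\Sp(2))$, which is $3$ by a theorem of Schweitzer \cite{SCHWEITZER}. That theorem is not used below.

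\subsection{Open sets}
We adapt Singhof's idea of covering a matrix group by the sets where a given eigenvalue is omitted \cite{SINGHOF}, applying it to $A+A^*$ rather than to $A$. For a real number $c\in(-1,1)$, put
$$S_c(A)=A+A^*-2cI,\qquad \Omega_c=\{A\in\Sp(n)\colon S_c(A)\text{ is invertible}\}.$$
The sets $\Omega_c$ are open. Since $A+A^*$ is Hermitian, the kernels of $S_c(A)$ for distinct $c$ are mutually orthogonal subspaces of $\HH^n$, so at most $n$ of them are non-zero. Hence the sets $\Omega_c$ given by any $n+1$ distinct values of $c$ cover $\Sp(n)$.

\subsection{Homotopies}

\begin{lemma}\label{SEGMENTS}
If $A\in\Omega_c$, the line segments from $A$ to $S_c(A)$ and from $A^*$ to $S_c(A)$ consist of invertible matrices.
\end{lemma}

\begin{proof}
Since $S_c(A^*)=S_c(A)$, it suffices to treat the first segment. Regard $A$ as a unitary operator on $\HH^n=\mathbb{C}^{2n}$, and diagonalize it. On the eigenspace of $z$, where $\vert z\vert=1$, our segment is the segment of scalars from $z$ to the real number $s=2(\operatorname{Re}z-c)$. Here $s\neq0$, because $A\in\Omega_c$. If $z$ is not real, this segment meets the real axis only at $s$. If $z=\pm1$, then $s$ has the sign of $z$, because $\vert c\vert<1$. In both cases the segment avoids $0$.
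\end{proof}

\begin{proof}[Proof of Theorem \ref{SPN}]
Multiply the broken line from $A$ through $S_c(A)$ to $A^*$ by $A$. By Lemma \ref{SEGMENTS}, we get a path from $A^2$ to $I$ in $\GL(n,\HH)$, which depends continuously on $A\in\Omega_c$. The retraction $M\mapsto M(M^*M)^{-1/2}$ carries it into $\Sp(n)$. So $\mu_2\simeq I$ on each $\Omega_c$, and $\D(\mu_2,I)\leq n$.

The lower bound is cohomological, as in \cite{MM}. The ring $H(\Sp(n);\mathbb{Q})$ is an exterior algebra on generators $x_1,\dots,x_n$, with $x_k$ of degree $4k-1$ \cite[Corollary 4D.3]{HATCHER}. The group multiplication pulls $x_k$ back to $x_k\otimes1+1\otimes x_k$ plus terms with both factors of positive degree. Thus the class $u_k=(\mu_2^*-I^*)x_k\in\mathcal{J}(\mu_2,I)$ is $2x_k$ plus decomposable terms. Products of more than $n$ generators vanish, so
$$u_1\smile\dots\smile u_n=2^n\,x_1\smile\dots\smile x_n\neq0.$$
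By Theorem \ref{CUP}, $\D(\mu_2,I)\geq n$.
\end{proof}

\begin{remark}
The upper bound can also be deduced from more elaborate results. One is the Morse-Bott estimate of Mac\'{\i}as-Virg\'os, Mosquera-Lois and Pereira-S\'aez \cite[Section 4]{MMP}, applied to the real part of the trace. Another is the covering of Hunziker and Sepanski \cite{HS} by neighbourhoods of $n+1$ distinguished conjugacy classes.
\end{remark}

\begin{remark}\label{GAP}
In the arXiv version of \cite{MM}, the first of the three open sets used for $\Sp(2)$ is the complement of $\{I\}\cup\Sigma$, where $\Sigma$ is the conjugacy class of $\diag(1,-1)$. This set is not a homotopy domain for $\mu_2,I$. Indeed, it contains the $3$-sphere of matrices $\diag(q,\mathbf{i})$ with $\vert q\vert=1$. On that sphere $\mu_2$ is $q\mapsto\diag(q^2,-1)$, which represents twice a generator of $\pi_3(\Sp(2))\cong\pi_3(\Sp(1))\cong\mathbb{Z}$. By Theorem \ref{SPN}, the value $2$ stated there is nevertheless correct.
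\end{remark}

\end{document}
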